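\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\U}{{\cal U}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\co}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\act}{\triangleleft}
\newcommand{\bicross}{\mathbin{\triangleright\!\!\!\blacktriangleleft}}

\begin{document}

\begin{center}
{\large\bf INVARIANT GENERATORS AND THE BICROSSPRODUCT STRUCTURE
OF DEFORMED CAYLEY--KLEIN ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of de Azc\'arraga, del Olmo, P\'erez
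Bueno and Santander that the deformed inhomogeneous Cayley--Klein algebras
are bicrossproducts, in every dimension and for all values of the contraction
parameters. One cancellation in the coproduct yields rotation generators which
behave like invariant vector fields on a group. Their structure coefficients
must then be constant, and hence classical, so that their commutators need not
be computed. The conditions on the action and the coaction follow from the Hopf
algebra axioms.
\end{abstract}

\section{Introduction}

The Lie algebra of motions of a flat space is a semidirect sum of rotations and
translations. Among Hopf algebras, the corresponding notion is Majid's
bicrossproduct \cite{Majid} (see also \cite{Singer}), in which one factor acts
on the other and the second coacts on the first. Majid and Ruegg \cite{MR}
found such a structure in the $\kappa$-Poincar\'e algebra \cite{LNRT}. That
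algebra belongs to a family $\U_\la(iso_{\om_2,\dots,\om_N}(N))$ of deformed
affine Cayley--Klein (CK) algebras, constructed by Ballesteros, Herranz, del
Olmo and Santander \cite{BHOS}, which covers all dimensions and signatures and
many contractions. De Azc\'arraga, del Olmo, P\'erez Bueno and Santander
\cite{AOPS} showed that every member of the family is a bicrossproduct.

The proof in \cite{AOPS} rests on two direct computations, whose details are
left to the reader. The first carries the Hopf structure through a non-linear
change of generators. Its hard part is the commutator of two new rotation
generators, in which cubic terms of Pauli--Lubanski type have to cancel. The
second checks the compatibility of the action with the coaction. For the
$\kappa$-Poincar\'e algebra, Majid and Ruegg avoid the second computation by
means of extension theory, but they still need the first. Other treatments
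build the bicrossproduct directly, either by checking the conditions in an
adapted basis \cite{Zaugg,BP} or from a factorisation of the de Sitter group
\cite{KN}, and a general criterion at the Lie algebra level is given in
\cite{RS}. To identify the outcome of such a construction with the algebra of
\cite{BHOS}, one is again led to the first computation.

Our purpose is to prove the theorem without either computation. The idea is
the one by which the invariant vector fields on a Lie group are seen to close
with constant coefficients: their bracket is invariant, and an invariant field
is fixed by its value at the identity. (Its Hopf algebra form is the structure
theorem for Hopf modules of Larson and Sweedler \cite{LS}, which we shall not
need.) Here the group is momentum space, the identity is the point of zero
momentum, and the deformation of the rotation brackets vanishes at that point.
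The only explicit calculations left are those which produce the formulae for
the action and the coaction in the statement of the theorem. This use of
invariance appears to be new. The generators are those of \cite{MR,AOPS} up to
the order of factors, and the last step of the proof is the extension argument
of \cite{Majid,Singer,MR}, which we write out in full.

Sections 2 and 3 fix the notation for the classical and the deformed algebras.
The theorem is proved in Section 4, and Sections 5 and 6 contain examples and
final comments. Appendix A recalls the definition of a bicrossproduct. The
theorem concerns a given Hopf algebra, and the proof uses the fact that it is
one. To show that no long computation is hidden there, Appendix B also reproves
this existence result of \cite{BHOS}.

\section{Affine Cayley--Klein Lie algebras}

Let $N\ge2$ and let $\om=(\om_2,\dots,\om_N)$ be real numbers, any of which may
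vanish. Put $\om_{lm}=\om_{l+1}\cdots\om_m$. The Lie algebra $iso_\om(N)$ has
the basis $\PP_l$, $\J_{lm}$ ($l<m$; $l,m=1,\dots,N$), with non-zero brackets
\begin{equation}\label{class}
\begin{gathered}
{}[\J_{lm},\PP_l]=\PP_m,\qquad [\J_{lm},\PP_m]=-\om_{lm}\PP_l,\\
[\J_{lm},\J_{ln}]=\om_{lm}\J_{mn},\qquad [\J_{lm},\J_{mn}]=-\J_{ln},\qquad
[\J_{ln},\J_{mn}]=\om_{mn}\J_{lm},
\end{gathered}
\end{equation}
where $l<m<n$. The $\J_{lm}$ span the subalgebra $so_\om(N)$. We label the
pairs $lm$ by Greek letters $\mu,\nu,\rho$, and write $c_{\mu\nu}^\rho$ for the
structure constants of $so_\om(N)$.

From now on $i,j,k,s$ run from $1$ to $N-1$. The abbreviations
\begin{equation}\label{abbr}
\begin{gathered}
\eta_i=\om_{iN},\qquad M_{ij}=-M_{ji}=\eta_j\J_{ij}\quad(i<j),\qquad M_{ii}=0,\\
L_i=\sum_s\PP_sM_{si},\qquad \PP^2=\sum_s\eta_s\PP_s^2
\end{gathered}
\end{equation}
remove the need to order the indices, and involve no division by an $\om$.
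Since $\eta_j\om_{ij}=\eta_i$, we have
\begin{equation}\label{LP}
[M_{si},\PP_j]=\delta_{sj}\eta_i\PP_i-\delta_{ij}\eta_s\PP_s,
\qquad\mbox{hence}\qquad
[L_i,\PP_j]=\eta_i\PP_i\PP_j-\delta_{ij}\PP^2 .
\end{equation}
Both $M_{ij}$ and $L_i$ commute with $\PP_N$.

\section{The deformed algebras}

We work over $\R[[\la]]$. Tensor products, subalgebras and bases are understood
in the $\la$-adically complete sense. As usual, a linear map from a complete
separated module to a topologically free one is bijective if it is so modulo
$\la$.

The Hopf algebra $\cK=\U_\la(iso_\om(N))$ of \cite{BHOS,AOPS} is a deformation
of $\U(iso_\om(N))$ on the space $\U(iso_\om(N))[[\la]]$. With
$E=e^{\la\PP_N/2}$, its structure is as follows.

\medskip\noindent
1) {\it Coproduct}: $\PP_N$ and the $\J_{ij}$ are primitive, and
\begin{equation}\label{oldco}
\begin{aligned}
\co(\PP_i)&=\PP_i\ot E+E^{-1}\ot\PP_i,\\
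\co(\J_{iN})&=\J_{iN}\ot E+E^{-1}\ot\J_{iN}
+\frac\la2\sum_s\bigl(\PP_s\ot EM_{si}-E^{-1}M_{si}\ot\PP_s\bigr).
\end{aligned}
\end{equation}
2) {\it Counit}: $\ve$ vanishes on all the generators.

\medskip\noindent
3) {\it Antipode}: $\gamma(\J_{iN})=-\J_{iN}-\frac\la2(N-1)\eta_i\PP_i$, and
$\gamma$ changes the sign of the other generators.

\medskip\noindent
4) {\it Commutators}: these are as in (\ref{class}), except for
\begin{align}
[\J_{iN},\PP_j]&=\delta_{ij}\,\la^{-1}\sinh(\la\PP_N),\label{oldJP}\\
[\J_{iN},\J_{jN}]&=\cosh(\la\PP_N)M_{ij}
+\frac{\la^2}4\bigl(\PP^2M_{ij}-\eta_i\PP_iL_j+\eta_j\PP_jL_i\bigr).
\label{oldJJ}
\end{align}
In particular (\ref{LP}) holds in $\cK$.\footnote{In \cite{AOPS} the last term
of (\ref{oldJJ}) is written as three sums involving
${\mathbb W}_{ijk}=\om_{ij}\PP_i\J_{jk}-\PP_j\J_{ik}+\PP_k\J_{ij}$. For
$i<j<k$, $\eta_j\eta_k{\mathbb W}_{ijk}$ equals the totally antisymmetric
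expression $w_{ijk}=\eta_i\PP_iM_{jk}+\eta_j\PP_jM_{ki}+\eta_k\PP_kM_{ij}$. The
three sums, with their prefactor $\om_{jN}$, thus add up to
$\sum_s\PP_sw_{sij}$, which is the parenthesis in (\ref{oldJJ}).}

The translations generate a commutative Hopf subalgebra $\cA=\U_\la(T_N)$. Let
$\cA^+$ be the kernel of $\ve$ in $\cA$, that is, the ideal of functions
vanishing at zero momentum, and let
\[
V=\sum_\rho\cA\,\J_\rho,\qquad V^+=\cA^+V .
\]
A glance at the commutators shows that
\begin{equation}\label{shape}
[\J_\mu,\cA]\subset\cA^+,\qquad
[\J_\mu,\J_\nu]-\sum_\rho c_{\mu\nu}^\rho\J_\rho\in V^+ .
\end{equation}
The proof of the theorem will use nothing about (\ref{oldJJ}) beyond
(\ref{shape}).

\section{Bicrossproduct structure of $\U_\la(iso_\om(N))$}

\subsection{Invariant generators}

Call $X\in\cK$ {\it invariant} if
\begin{equation}\label{inv}
\co(X)-X\ot1\in\cA\ot\cK .
\end{equation}
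The $\J_{ij}$ are invariant. The $\J_{iN}$ fail to be so because of the factor
$E$ in the first term of their coproduct, and because of the terms
$E^{-1}M_{si}\ot\PP_s$. The latter occur with the opposite sign in
\[
\co(L_i)=\sum_s\co(\PP_s)\co(M_{si})=L_i\ot E+E^{-1}\ot L_i
+\sum_s\bigl(\PP_s\ot EM_{si}+E^{-1}M_{si}\ot\PP_s\bigr),
\]
so that $Z_i=\J_{iN}+\frac\la2L_i$ satisfies
\begin{equation}\label{coZ}
\co(Z_i)=Z_i\ot E+E^{-1}\ot Z_i+\la\sum_s\PP_s\ot EM_{si}.
\end{equation}
We therefore take as new generators
\begin{equation}\label{new}
P_i=E^{-1}\PP_i,\qquad P_N=\PP_N,\qquad J_{ij}=\J_{ij},\qquad J_{iN}=E^{-1}Z_i .
\end{equation}

\noindent
1) {\it Coproduct}: $P_N$ and the $J_{ij}$ are primitive, and multiplication by
$\co(E^{-1})=E^{-1}\ot E^{-1}$ gives
\begin{equation}\label{newco}
\begin{aligned}
\co(P_i)&=P_i\ot1+e^{-\la P_N}\ot P_i,\\
\co(J_{iN})&=J_{iN}\ot1+e^{-\la P_N}\ot J_{iN}+\la\sum_sP_s\ot M_{si}.
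\end{aligned}
\end{equation}
Thus all the $J_\mu$ are invariant.

\medskip\noindent
2) {\it Commutators with the translations}: from $[Z_i,\PP_N]=-\eta_i\PP_i$ we
get $[Z_i,E^{-1}]=\frac\la2\eta_i\PP_iE^{-1}$, and so
\begin{equation}\label{JPstep}
[J_{iN},P_j]=E^{-2}\Bigl([\J_{iN},\PP_j]+\frac\la2[L_i,\PP_j]
+\frac\la2\eta_i\PP_i\PP_j\Bigr).
\end{equation}
Inserting (\ref{oldJP}) and (\ref{LP}), and noting that $J_{ij}$ commutes with
$E$, we find
\begin{equation}\label{newJP}
\begin{aligned}
{}[J_{ij},P_k]&=\delta_{ik}P_j-\delta_{jk}\om_{ij}P_i,&\qquad [J_{ij},P_N]&=0,\\
[J_{iN},P_j]&=\delta_{ij}Q+\la\eta_iP_iP_j,& [J_{iN},P_N]&=-\eta_iP_i,
\end{aligned}
\end{equation}
where
\[
Q=\frac{1-e^{-2\la P_N}}{2\la}-\frac\la2\sum_s\eta_sP_s^2 .
\]

\subsection{The rotation sector}

We claim that the $J_\mu$ obey the undeformed relations, that is, that
\begin{equation}\label{R}
R:=[J_\mu,J_\nu]-\sum_\rho c_{\mu\nu}^\rho J_\rho
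\end{equation}
is zero for all $\mu,\nu$.

\medskip\noindent
a) {\it $R$ vanishes at zero momentum.} For $a,b\in\cA$ the Leibniz rule reads
\[
[a\J_\mu,b\J_\nu]=ab[\J_\mu,\J_\nu]+a[\J_\mu,b]\J_\nu-b[\J_\nu,a]\J_\mu ,
\]
so $[V,V^+]\subset V^+$ by (\ref{shape}). Since $J_\mu-\J_\mu\in V^+$, it
follows from (\ref{shape}) that $R\in V^+$. The $J_\rho$ also span $V$ over
$\cA$, because $\J_{iN}=EJ_{iN}-\frac\la2L_i$. Hence
\[
R=\sum_\rho a_\rho J_\rho,\qquad a_\rho\in\cA,\qquad \ve(a_\rho)=0 .
\]

\noindent
b) {\it $R$ is invariant.} Write $\co(J_\mu)=J_\mu\ot1+B_\mu$. The subalgebra
$\cA\ot\cK$ contains the $B_\mu$ and is stable under commutation with each
$J_\mu\ot1$. It therefore contains
\[
\co([J_\mu,J_\nu])-[J_\mu,J_\nu]\ot1
=[J_\mu\ot1,B_\nu]+[B_\mu,J_\nu\ot1]+[B_\mu,B_\nu].
\]

\noindent
c) {\it Invariance makes the coefficients constant.} Since
$\co(a_\rho)B_\rho\in\cA\ot\cK$, condition (\ref{inv}) for $R$ says that
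\[
\sum_\rho\bigl(\co(a_\rho)-a_\rho\ot1\bigr)(J_\rho\ot1)\in\cA\ot\cK .
\]
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, applied modulo $\la$, the
ordered monomials $1,J_\rho,\dots$ in the $J$'s form a basis of $\cK$ as a left
$\cA$-module. Taking the coefficient of $J_\rho$ in the first tensor factor, we
obtain $\co(a_\rho)=a_\rho\ot1$. Applying $\ve\ot\id$ gives
$a_\rho=\ve(a_\rho)=0$, and so $R=0$.

\medskip
Let $\cH=\U(so_\om(N))[[\la]]$. By the claim, the $J_\mu$ define an algebra
map $\cH\to\cK$. The multiplication map
\begin{equation}\label{fact}
\cH\ot\cA\longrightarrow\cK,\qquad h\ot a\longmapsto ha,
\end{equation}
is bijective modulo $\la$ by the PBW theorem, and hence bijective. We regard
$\cH$ as a subalgebra of $\cK$. Its own undeformed coproduct and antipode will
be written $\co_0(h)=h_{(1)}\ot h_{(2)}$ and $\gamma_0$. Its counit is the
restriction of $\ve$.

\subsection{The action and the coaction}

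The action $\alpha$ and the coaction $\beta$ of \cite{AOPS} are prescribed on
the generators by
\begin{equation}\label{alpha}
\alpha(P_l\ot J_\mu)\equiv P_l\act J_\mu=[P_l,J_\mu],\qquad l=1,\dots,N,
\end{equation}
with the commutators (\ref{newJP}), and by
\begin{equation}\label{beta}
\begin{aligned}
\beta(J_{ij})&=1\ot J_{ij},\\
\beta(J_{iN})&=e^{-\la P_N}\ot J_{iN}+\la\sum_{s<i}\om_{iN}P_s\ot J_{si}
-\la\sum_{s>i}\om_{sN}P_s\ot J_{is}.
\end{aligned}
\end{equation}
By (\ref{newco}), the latter is just $\beta(J_\mu)=\co(J_\mu)-J_\mu\ot1$.

\bigskip\noindent
{\bf Theorem} \cite{AOPS}.
{\it Let $N\ge2$ and let $\om_2,\dots,\om_N$ be any real numbers. Then
(\ref{alpha}) and (\ref{beta}) extend uniquely to a right action and a left
coaction satisfying all the bicrossproduct conditions, and (\ref{fact}) is an
isomorphism of Hopf algebras}
\[
\U_\la(iso_{\om_2,\dots,\om_N}(N))\cong
\U(so_{\om_2,\dots,\om_N}(N))\;{}^\beta\!\bicross_\alpha\,\U_\la(T_N).
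\]

\noindent
{\sl Proof}: For $a\in\cA$ and $h\in\cH$ define
\begin{equation}\label{defs}
a\act h=\gamma_0(h_{(1)})\,a\,h_{(2)},\qquad
\beta(h)=\bigl(\gamma_0(h_{(1)})\ot1\bigr)\co(h_{(2)}).
\end{equation}
These maps reduce to (\ref{alpha}) and (\ref{beta}) on the generators, and they
satisfy
\begin{equation}\label{cross}
ah=h_{(1)}(a\act h_{(2)}),\qquad \co(h)=(h_{(1)}\ot1)\,\beta(h_{(2)}).
\end{equation}
The first map is the adjoint action. It preserves $\cA$ because
$[\cA,J_\mu]\subset\cA$, and so it makes $\cA$ a right $\cH$-module algebra.
For the second, (\ref{defs}) and (\ref{cross}) give
\[
\beta(hg)=\bigl(\gamma_0(g_{(1)})\ot1\bigr)\,\beta(h)\,(g_{(2)}\ot1)\,
\beta(g_{(3)}).
\]
Induction on the degree now shows that
$\beta(h)=h^{(1)}\ot h^{(2)}$ lies in $\cA\ot\cH$, and the last formula becomes
(\ref{A5}). The extensions are unique, since a module algebra action and a map
obeying (\ref{A3}) and (\ref{A5}) are fixed by their values on generators.
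Moreover, (\ref{cross}) says that the product and the coproduct of $\cK$
correspond under (\ref{fact}) to (\ref{A7}) and (\ref{A8}).

The conditions (\ref{A3}) and the counit conditions in (\ref{A1}) and
(\ref{A2}) are immediate from (\ref{defs}). Condition (\ref{A6}) holds because
$\cA$ is commutative and $\co_0$ is cocommutative. For the three which remain,
define $p:\cK\to\cA$ and $\pi:\cK\to\cH$ by $p(ha)=\ve(h)a$ and
$\pi(ha)=h\ve(a)$. From (\ref{cross}) and the counit conditions we read off
\[
\begin{gathered}
p(ahb)=(a\act h)b,\qquad (p\ot p)\co=\co p,\qquad
(p\ot\pi)\co(ha)=h^{(1)}a\ot h^{(2)},\\
(p\ot\id)\co(h)=\beta(h),\qquad (\pi\ot\id)\co(h)=\co_0(h),
\end{gathered}
\]
for $a,b\in\cA$ and $h\in\cH$. Then $p\ot p$ turns $\co(ah)=\co(a)\co(h)$ into
(\ref{A4}), while $p\ot p\ot\id$ and $p\ot\pi\ot\id$ turn
$(\co\ot\id)\co(h)=(\id\ot\co)\co(h)$ into the first equations of (\ref{A1})
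and (\ref{A2}) respectively.

The bicrossproduct is therefore defined, and (\ref{fact}) is an isomorphism of
bialgebras. It respects the antipodes, since a bialgebra has at most one,
{\it q.e.d.}

\medskip
In \cite{AOPS} the generator $J_{iN}$ is taken in the symmetrised form
\[
J'_{iN}=\frac12\{\J_{iN},E^{-1}\}+\frac\la4\sum_s\{M_{si},\PP_s\}E^{-1}.
\]
Since $[\J_{iN},E^{-1}]=\frac\la2\eta_iP_i$ and, by (\ref{LP}),
$\sum_s[M_{si},\PP_s]=(N-2)\eta_i\PP_i$, we have
\[
J'_{iN}=J_{iN}+\frac\la4(N-1)\eta_iP_i=GJ_{iN}G^{-1},\qquad
G=e^{(N-1)\la P_N/4}.
\]
Conjugation by the group-like element $G$ is a Hopf automorphism which fixes
the other generators. Hence (\ref{newco}), (\ref{newJP}) and the theorem hold
equally for the generators of \cite{AOPS}.

\section{Applications}

For $N=4$ and $\om=(1,1,-1)$, with $\la=1/\kappa$, we have the
$\kappa$-Poincar\'e algebra. Here $M_{ij}=-J_{ij}$, and Section 4.2 shows that
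the new boosts satisfy $[J_{i4},J_{j4}]=-J_{ij}$ for $i<j$. Up to the order of
factors, this is the embedding of the classical Lorentz algebra on which
\cite{MR} is based.

The contracted algebras need no limiting argument, since the $\om_l$ were
allowed to vanish throughout. The coaction (\ref{beta}) depends on them only
through the $M_{ij}$, which do not contain $\om_2$. It is thus unchanged by the
non-relativistic contraction $\om_2\to0$ in every dimension, as was observed in
\cite{AOPS} for $N=4$.

\section{Conclusions}

The bicrossproduct structure of the deformed affine CK algebras comes from two
features of their presentation. The rotation brackets are linear in the
rotations and classical at zero momentum, which is (\ref{shape}). In addition,
the generators can be corrected by elements of $V^+$ so that
$\co(J_\mu)-J_\mu\ot1\in\sum_\rho\cA\ot J_\rho$. The arguments of Sections 4.2
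and 4.3 do not depend on the explicit form of the deformation. In particular,
the coproduct forces the Pauli--Lubanski terms to disappear in the new basis.

\appendix
\section{Bicrossproduct formulae}

We follow \cite{Majid}. Let $\cH$ and $\cA$ be Hopf algebras, with coproducts
$\co_0$ and $\co$, and let $\cA$ be a right $\cH$-module algebra under
$\alpha(a\ot h)=a\act h$. Let $\beta(h)=h^{(1)}\ot h^{(2)}\in\cA\ot\cH$ make
$\cH$ a left $\cA$-comodule coalgebra, which means that
\begin{gather}
(\co\ot\id)\beta=(\id\ot\beta)\beta,\qquad (\ve\ot\id)\beta(h)=h,\label{A1}\\
h_{(1)}^{\ (1)}h_{(2)}^{\ (1)}\ot h_{(1)}^{\ (2)}\ot h_{(2)}^{\ (2)}
=h^{(1)}\ot\co_0(h^{(2)}),\qquad (\id\ot\ve)\beta(h)=\ve(h)1.\label{A2}
\end{gather}
The two maps are compatible if
\begin{gather}
\ve(a\act h)=\ve(a)\ve(h),\qquad \beta(1)=1\ot1,\label{A3}\\
\co(a\act h)=(a_{(1)}\act h_{(1)})h_{(2)}^{\ (1)}\ot
a_{(2)}\act h_{(2)}^{\ (2)},\label{A4}\\
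\beta(hg)=(h^{(1)}\act g_{(1)})g_{(2)}^{\ (1)}\ot h^{(2)}g_{(2)}^{\ (2)},
\label{A5}\\
h_{(1)}^{\ (1)}(a\act h_{(2)})\ot h_{(1)}^{\ (2)}
=(a\act h_{(1)})h_{(2)}^{\ (1)}\ot h_{(2)}^{\ (2)}.\label{A6}
\end{gather}
The bicrossproduct $\cH\;{}^\beta\!\bicross_\alpha\cA$ is then the Hopf algebra
on $\cH\ot\cA$ with unit $1\ot1$, counit $\ve\ot\ve$ and
\begin{gather}
(h\ot a)(g\ot b)=hg_{(1)}\ot(a\act g_{(2)})b,\label{A7}\\
\co(h\ot a)=\bigl(h_{(1)}\ot h_{(2)}^{\ (1)}a_{(1)}\bigr)\ot
\bigl(h_{(2)}^{\ (2)}\ot a_{(2)}\bigr).\label{A8}
\end{gather}

\section{Existence of the deformation}

That the formulae of Section 3 define a Hopf algebra on
$\U(iso_\om(N))[[\la]]$ is the result of \cite{BHOS} from which \cite{AOPS}
starts. A reader who accepts it may skip this appendix, where it is proved from
the beginning. The variables $Y$ below are the CK version of the classical
basis of \cite{KLMS}. The use of a faithful action to control a coproduct is
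familiar from \cite{CM}.

\medskip\noindent
1) {\it Algebra}. Let $\cA=\R[P_1,\dots,P_N][[\la]]$ and $u=e^{-\la P_N}$, and
read (\ref{newJP}) as the definition of derivations $[J_\mu,\cdot\,]$ of $\cA$.
The $J_{ij}$ annihilate $u$ and $Q$. Using
$u^2+\la^2\sum_s\eta_sP_s^2=1-2\la Q$, we find
\[
[J_{iN},u]=\la\eta_iP_iu,\qquad [J_{iN},Q]=\eta_iP_i(\la Q-1).
\]
Hence $Y_i=P_i/u$ and $Y_N=Q/u$ satisfy $[J_{iN},Y_j]=\delta_{ij}Y_N$ and
$[J_{iN},Y_N]=-\eta_iY_i$, and so transform as the undeformed translations in
(\ref{class}). As $Y_l\equiv P_l$ modulo $\la$, we have
$\cA=\R[Y_1,\dots,Y_N][[\la]]$. We may thus take for $\cK$ the undeformed
algebra $\U(iso_\om(N))[[\la]]$ with generators $Y_l$ and $J_\mu$. It contains
$\cA$, and (\ref{newJP}) holds in it.

\medskip\noindent
2) {\it Hopf structure}. Define $\co$ on $\cA$ as in (\ref{newco}), and put
$\tilde J_\mu=J_\mu\ot1+\beta(J_\mu)$ with $\beta(J_\mu)$ as in (\ref{beta}).
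Then $[\tilde J_\mu,\co(a)]=\co([J_\mu,a])$ for $a\in\cA$. It suffices to see
this for $a=P_l$, and the only case which is not immediate is
\begin{align*}
[\tilde J_{iN},\co(P_j)]
&=\delta_{ij}\Bigl(Q\ot1+u^2\ot Q-\la\sum_s\eta_suP_s\ot P_s\Bigr)\\
&\quad+\la\eta_i\bigl(P_iP_j\ot1+uP_i\ot P_j+uP_j\ot P_i+u^2\ot P_iP_j\bigr)\\
&=\delta_{ij}\co(Q)+\la\eta_i\co(P_iP_j).
\end{align*}
Therefore $[\tilde J_\mu,\tilde J_\nu]-\sum_\rho c_{\mu\nu}^\rho\tilde J_\rho$
commutes with $\co(\cA)$. It has the form $\sum_\rho b_\rho\ot J_\rho$ with
$b_\rho\in\cA$, so it also commutes with $\cA\ot1$. By (\ref{newco}) these two
subalgebras generate $\cA\ot\cA$, whence
$\sum_\rho b_\rho\ot[J_\rho,Y_l]=0$. For $m>l$ the coefficient of $Y_m$ in
this sum is $b_{lm}$, and so every $b_\rho$ vanishes.

Thus $\co(J_\mu)=\tilde J_\mu$ extends $\co$ to an algebra map on $\cK$.
Coassociativity and the axiom for the undeformed counit hold on the generators,
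by inspection of (\ref{newco}). An antipode exists because the identity map is
convolution invertible modulo $\la$, and hence invertible.

\medskip\noindent
3) {\it The original generators}. Define $\PP_l$ and $\J_\mu$ by inverting
(\ref{new}). Read backwards, Section 4.1 gives the coproduct (\ref{oldco}) and
all the commutators of Section 3 which involve a translation. The antipode
axiom applied to (\ref{oldco}) gives
\[
\gamma(\J_{iN})=-E\J_{iN}E^{-1}-\frac\la2\sum_s[M_{si},\PP_s]
=-\J_{iN}-\frac\la2(N-1)\eta_i\PP_i ,
\]
and the stated values on the other generators.

The adjoint action of $J_{jk}$ annihilates $E$ and the tensor
$\sum_s\PP_s\ot J_{sN}$. Hence $L_i=\sum_s\PP_s[J_{sN},J_{iN}]$ and
$\J_{iN}=EJ_{iN}-\frac\la2L_i$ transform under $J_{jk}$ as $J_{iN}$ does. So
the brackets $[\J_{jk},\J_{iN}]$ are undeformed, and
$[M_{si},X_j]=\eta_j(\delta_{sj}X_i-\delta_{ij}X_s)$ both for $X_j=L_j$ and for
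$X_j=\J_{jN}$. With (\ref{oldJP}) and (\ref{LP}) this gives, for $i\ne j$,
\[
[\J_{iN},L_j]=\la^{-1}\sinh(\la\PP_N)M_{ij}-\eta_i\PP_i\J_{jN},\qquad
[L_i,L_j]=-\PP^2M_{ij}.
\]
Finally, the relation $[E^{-1}Z_i,E^{-1}Z_j]=M_{ij}$ reads
\begin{align*}
e^{\la\PP_N}M_{ij}
&=[Z_i,Z_j]+\frac\la2\bigl(\eta_i\PP_iZ_j-\eta_j\PP_jZ_i\bigr)\\
&=[\J_{iN},\J_{jN}]+\sinh(\la\PP_N)M_{ij}
-\frac{\la^2}4\bigl(\PP^2M_{ij}-\eta_i\PP_iL_j+\eta_j\PP_jL_i\bigr),
\end{align*}
which is (\ref{oldJJ}). The complete algebra presented by the relations of
Section 3 therefore maps to $\cK$. This map is bijective modulo $\la$, and so
it is an isomorphism.

\end{document}
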